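\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\mf}{\mathfrak}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hq}{/\!\!/}

\begin{document}

\title[A Grothendieck--Katz theorem for higher groups]
{A Grothendieck--Katz theorem for higher algebraic groups}
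\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient arithmetic condition for a weak morphism of Lie $2$-algebras to integrate to a weak morphism of algebraic $2$-groups over a number field. The condition suggested by the Grothendieck--Katz conjecture, which for ordinary groups is sufficient by a theorem of Bost, turns out to be too weak. It becomes sufficient when the first Frobenius kernel is replaced by the second. We also prove that the second Frobenius kernel decides integrability for linear algebraic $n$-groups, for every $n$.
\end{abstract}
\maketitle

\section{Introduction}

This paper solves two integration problems for higher algebraic groups over $k=\overline{\mathbb Q}$: 1) deciding which weak morphisms of Lie 2-algebras come from weak morphisms of algebraic 2-groups; 2) the same question for linear algebraic $n$-groups, with $n$ arbitrary.

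For Lie 2-groups, Noohi \cite{Noohi} proved that every weak morphism of Lie 2-algebras integrates if the source is 2-connected. No hypothesis of this kind can work in algebraic geometry: the line is contractible, yet the exponential $\Ga\to\Gm$ is not algebraic. According to the Grothendieck--Katz conjecture \cite{Katz}, algebraic integrability should be governed by reduction modulo primes. For groups this is a theorem of Bost \cite{Bost}, which builds on \cite{Chudnovsky,Andre}. Write $G_{(r)}$ for the $r$-th Frobenius kernel of the reduction of $G$. Then a homomorphism $\Lie H\to\Lie G$ integrates, after an isogeny of $H$, if and only if at almost all primes it integrates to $H_{(1)}\to G_{(1)}$, that is, its $p$-curvature vanishes.

\medskip\noindent{\em Problem (1).}
For 2-groups this principle is false. The cocycle $e^{xy'}$ on $\Ga^2$ defines a morphism of Lie 2-algebras which is integrable over $\mathbb C$ and has vanishing $p$-curvature for all $p$, but is not algebraic (Example \ref{E:heis}). Our first result says that one more Frobenius kernel repairs the principle (see Theorem \ref{T:two} for the precise form).

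\begin{thm}\label{T:A}
Let $\bbH$ and $\bbG$ be crossed-modules of algebraic groups over $k$, not necessarily affine. A weak morphism $\Lie\bbH\to\Lie\bbG$ integrates, after an isogeny of $\bbH$, if and only if at almost all primes its reduction integrates to a weak morphism $\bbH_{(2)}\to\bbG_{(2)}$.
\end{thm}

\noindent{\em Problem (2).}
One might now expect $n$-groups to require the $n$-th Frobenius kernel. For {\em linear} $n$-groups, those whose $\pi_0$ is affine and whose higher homotopy groups are vector groups, this does not happen (see Theorem \ref{T:n}).

\begin{thm}\label{T:B}
Let $X$ and $Y$ be linear $n$-groups over $k$, and let $f$ be a homomorphism between their groups $\pi_0$. A morphism of Lie $n$-algebras $\Lie X\to\Lie Y$ over $f$ integrates to a morphism $X\to Y$ if and only if, at infinitely many primes, its reduction extends to a morphism $X_{(2)}\to Y$ over $f$.
\end{thm}

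Whether $f$ exists is decided by Bost's theorem, so the criterion is complete. Here too the first Frobenius kernel is not enough, for a different reason: it can fail to detect the Cartan cocycle of the string Lie 2-algebra (Example \ref{E:string}).

The analytic integration of $L_\infty$-algebras is studied in \cite{Getzler,Henriques}, where arithmetic plays no role. For affine algebraic groups in characteristic zero, the Lie algebra extensions and cohomology classes which integrate are described in terms of a Levi subgroup in \cite{Hochschild,KumarNeeb}. In characteristic $p$, the cohomology of a reductive group is the limit of the cohomologies of {\em all} its Frobenius kernels \cite{CPS}, and the whole tower of Frobenius maps is also used in the theory of iterative differential equations \cite{MvdP}. Our results differ in that the second level suffices, that abelian varieties are allowed in Theorem \ref{T:A}, and that the problem in Theorem \ref{T:B} is nonlinear.

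\medskip\noindent{\em Method.}
For (1) we use Noohi's butterflies, which turn the problem into that of putting an algebraic structure on a single Lie algebra. Bost's theorem provides such structures on several overlapping pieces. Only one compatibility between them is invisible to the $p$-curvature. We obtain it by differentiating the $p$-th power map of a nilpotent group scheme of height two. For (2) we show that the cohomology classes of the first Frobenius kernel of a reductive group, which are the source of the false positives, contribute nothing to the second. An ultraproduct then takes us back to characteristic zero.

\medskip\noindent{\em Organization of the paper.}
Section \ref{S:groups} collects facts about algebraic groups. Sections \ref{S:butterfly}--\ref{S:two} solve Problem (1), and Sections \ref{S:linear}--\ref{S:n} solve Problem (2). For $n\geq3$ we do not treat non-affine groups, or tori among the higher homotopy groups. The Appendix discusses the limits of Theorem \ref{T:B}.

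\tableofcontents

\section{Algebraic groups and their Frobenius kernels}\label{S:groups}

Algebraic groups over $k$ are connected unless we say otherwise, and their Lie algebras are denoted by Gothic letters. A {\em prime} is a place of $k$ above a prime number $p$; its residue field is $\F=\overline{\mathbb F}_p$. Finitely many objects of finite type over $k$ have a common model over some $\mathcal O_K[1/N]$, with $K$ a number field, so they can be reduced at all primes with $p$ large. The expressions ``almost all'' and ``infinitely many'' refer to the residue characteristics. We use the same letter for an object and its reduction.

\begin{defn}
A subalgebra of $\mf g$ is {\bf algebraic} if it is the Lie algebra of a subgroup of $G$. A homomorphism $\mf h\to\mf g$ is {\bf algebraic} if its graph is. An element of $\mf g$ is {\bf unipotent} if it is the derivative of a homomorphism $\Ga\to G$.
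\end{defn}

\begin{thm}[{\cite[Theorem 2.3]{Bost}}]\label{T:Bost}
A subalgebra of $\mf g$ whose reduction is closed under the $p$-map $x\mapsto x^{[p]}$ at almost all primes is algebraic. In particular, a homomorphism $\mf h\to\mf g$ which commutes with the $p$-maps at almost all primes is algebraic.
\end{thm}

We will use the following standard facts; see \cite[\S7]{Borel} and \cite{Brion} for the first two.

\begin{itemize}
\item[($\bigstar$1)] Semisimple subalgebras are algebraic. So are intersections of algebraic subalgebras, subalgebras generated by them, and their images and preimages under algebraic homomorphisms.
\item[($\bigstar$2)] We have $G=A\cdot G_{\rm aff}$. Here $A$ is central and has no nontrivial homomorphism to an affine group, and $G_{\rm aff}=U\rtimes L$, with $L$ reductive and $U$ the largest normal unipotent subgroup of $G$.
\item[($\bigstar$3)] A unipotent element in the image of an algebraic homomorphism is the image of a unipotent element. (By ($\bigstar$2), if $G$ surjects onto $\Ga$ then so does $U$.)
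\item[($\bigstar$4)] In the category of commutative, possibly disconnected, algebraic groups over $k$ we have $\operatorname{Ext}^2=0$ (\cite[10.1]{Serre}; see also the introduction of \cite{BrionIsog}). Hence, for $A'\subseteq A$, every extension of $A'$ by $Z$ is the restriction of an extension of $A$ by $Z$.
\end{itemize}

The quotient $S$ of $G/[G,G]$ by its largest unipotent subgroup is a semi-abelian variety. Let $\chi\colon G\to S$ be the projection; we also write $\chi$ for its differential.

\begin{lem}\label{L:chi}
The map $\chi$ is invariant under every algebraic group acting on $G$ by automorphisms, and it kills the unipotent elements of $\mf g$. Conversely, a central element of $\mf g$ which is killed by $\chi$ is unipotent.
\end{lem}

\begin{proof}
A connected group acts trivially on $S$, and $\operatorname{Hom}(\Ga,S)=0$. By ($\bigstar$2), $\ker\chi$ is affine and generated by unipotent subgroups. Its radical is therefore unipotent, and it contains the identity component of the center of $\ker\chi$.
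\end{proof}

Over $\F$, the $r$-th Frobenius kernel $G_{(r)}$ is defined by the $p^r$-th powers of the functions vanishing at the identity. A group scheme $\Gamma$ has {\em height} $\leq r$ if $\Gamma=\Gamma_{(r)}$. Taking Lie algebras identifies groups of height $\leq1$ with restricted Lie algebras \cite[II, \S7]{DG}. For a commutative group, multiplication by $p$ is the composite of the Frobenius $\Fr$ and the Verschiebung, and the differential of the latter is the $p$-map \cite[VII$_A$]{SGA3}.

\begin{lem}\label{L:full}
Let $R$ and $R'$ be smooth groups over $\F$, and let $\Gamma$ be an extension of $R_{(2)}$ by $R'_{(2)}$ of height $\leq2$. Then $\Fr\colon\Gamma\to\Gamma_{(1)}^{(p)}$ is faithfully flat, with kernel $\Gamma_{(1)}$.
\end{lem}

\begin{proof}
Set $e=\dim R+\dim R'$. Since $\dim\Lie\Gamma\leq e$, the ring $\mathcal O(\Gamma)$ is a quotient of $\F[x_1,\dots,x_e]/(x_i^{p^2})$. Both rings have dimension $p^{2e}$, so they are equal. The claim is clear in these coordinates.
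\end{proof}

\section{Butterflies between algebraic crossed-modules}\label{S:butterfly}

Let $\bbH=[\partial\colon H_1\to H_0]$ and $\bbG=[\partial\colon G_1\to G_0]$ be crossed-modules of algebraic groups. By \cite[\S3]{Noohi}, a weak morphism $\Lie\bbH\to\Lie\bbG$ is the same as a {\em butterfly} $B$, that is, a commutative diagram of Lie algebras
$$\xymatrix@C=10pt@R=6pt{\mf h_1\ar[rd]^{\kappa}\ar[dd]&&\mf g_1\ar[ld]_{\iota}\ar[dd]\\&\mf e\ar[ld]^{\sigma}\ar[rd]_{\rho}&\\ \mf h_0&&\mf g_0}$$
in which $\rho\kappa=0$, the sequence $0\to\mf g_1\to\mf e\to\mf h_0\to0$ is exact, and
$$[a,\kappa h]=\kappa(\sigma a\cdot h),\qquad [a,\iota g]=\iota(\rho a\cdot g).$$
In particular, the images of $\kappa$ and $\iota$ commute. Butterflies of group schemes are defined in the same way, with conjugation in place of the bracket.

\begin{defn}\label{D:alg}
The butterfly $B$ is {\bf algebraic} if $\mf e$ is the Lie algebra of an algebraic group $E$ such that $\kappa,\iota,\sigma,\rho$ are the differentials of homomorphisms.
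\end{defn}

\begin{rem}
This says exactly that $B$ integrates after an {\em isogeny} of $\bbH$, by which we mean a morphism to $\bbH$ inducing an equivalence of Lie 2-algebras. Indeed, as all groups are connected, $\bbE=[H_1\times G_1\to E]$ is a crossed-module. The projections $\bbH\leftarrow\bbE\to\bbG$ integrate $B$, and the first is an isogeny. Conversely, given strict morphisms $u\colon\bbK\to\bbH$ and $v\colon\bbK\to\bbG$ with $u$ an isogeny, take for $E$ the quotient of $(H_1\times G_1)\rtimes K_0$ by $\{(u(x)^{-1},v(x)^{-1},\partial x)\mid x\in K_1\}$. Isogenies are already unavoidable for ordinary groups.
\end{rem}

\begin{defn}
We say that $B$ {\bf lifts to height $r$} at a prime if its reduction is obtained by applying $\Lie$ to a butterfly $\bbH_{(r)}\to\bbG_{(r)}$ of group schemes of height $\leq r$.
\end{defn}

A lift to any height gives a $p$-map on $\mf e$ for which $\kappa,\iota,\sigma,\rho$ are restricted homomorphisms. A lift to height one is nothing more than this, so it expresses the vanishing of the $p$-curvature.

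\begin{prop}\label{P:easy}
At almost all primes, an algebraic butterfly lifts to every height.
\end{prop}

\begin{proof}
Reduce the diagram of Definition \ref{D:alg}. The sequence $0\to\mf g_1\to\mf e\to\mf h_0\to0$ stays exact at almost all primes. Then $\sigma$ is smooth and $G_1\to\ker\sigma$ is \'etale, so the Frobenius kernels form a short exact sequence. The other axioms are identities which hold over $k$.
\end{proof}

\begin{ex}\label{E:heis}
Let $\bbH=[1\to\Ga^2]$ and $\bbG=[\Gm\to1]$, and let $\mf e$ be the Heisenberg algebra. The truncated exponential $e(u)=\sum_{i<p}u^i/i!$ gives the Cartier pairing $\alpha_p\times\alpha_p\to\mu_p$, $(x,y)\mapsto e(xy)$. So
$$(t,x,y)(t',x',y')=\big(tt'e(xy'),\,x+x',\,y+y'\big)$$
is a group law on $\mu_p\times\alpha_p^2$, and $B$ lifts to height one at every prime. But $B$ is not algebraic. If it were, $[E,E]$ would be the image of $\Gm$, whereas by ($\bigstar$2) the derived group of a solvable group is unipotent.
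\end{ex}

\section{The $p$-th power map at height two}\label{S:power}

In this section we extract from a lift to height two the information which was missing in Example \ref{E:heis}. We begin with a variant of a classical property of regular $p$-groups.

\begin{lem}\label{L:hall}
Let $\Gamma$ be an abstract nilpotent group of class less than $p$ in which all $p$-th powers are central. Then $x\mapsto x^p$ is a homomorphism.
\end{lem}

\begin{proof}
Let $\gamma_i$ be the lower central series. By the Hall--Petrescu formula \cite[Appendix A]{DDMS} and the bound on the class, $(ab)^p$ and $a^pb^p$ differ by a product of $p$-th powers of elements of the derived group of $\langle a,b\rangle$. So it suffices to show that $\gamma_2$ is killed by $p$.

We argue by descending induction. Suppose that $\gamma_{i+1}$ is killed by $p$, where $i\geq2$. For $x\in\Gamma$ and $y\in\gamma_{i-1}$ we get
$$x^p=(y^{-1}xy)^p=(x[x,y])^p=x^p[x,y]^p.$$
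Thus the generators $[x,y]$ of $\gamma_i$ are killed by $p$. Since $(ab)^p=a^pb^p$ for $a,b\in\gamma_i$, so is $\gamma_i$.
\end{proof}

Let $W$ be the largest normal unipotent subgroup of $H_0$, and let $\chi\colon G_1\to S$ be as in Lemma \ref{L:chi}.

\begin{prop}\label{P:key}
Suppose that $B$ lifts to height two at almost all primes. Let $h\in\mf h_1$ be unipotent, let $g\in\mf g_1$, and suppose that
$$\kappa h+\iota g\in[\mf e,\sigma^{-1}\mf w].$$
Then $\chi(g)=0$.
\end{prop}

\begin{proof}
Fix a prime with $p$ large, and let $E$ be the group scheme in the center of the lifted butterfly. Since $\chi$ is $G_0$-invariant, dividing $E$ by the kernel of $\chi\colon(G_1)_{(2)}\to S_{(2)}$ gives a central extension
$$1\to S_{(2)}\to\Gamma\to(H_0)_{(2)}\to1.$$
Let $\Lambda\subseteq\Gamma$ be the preimage of $W_{(2)}$. Lemma \ref{L:full} applies to both $\Gamma$ and $\Lambda$.

The group $W$ embeds in the unitriangular matrices of a size $m$ independent of the prime. For $p>m$, every group of points of $\Lambda$ therefore has class less than $p$, and its $p$-th powers lie in $S_{(2)}$. By Lemma \ref{L:hall}, the $p$-th power map is a homomorphism $\varphi\colon\Lambda\to S_{(2)}$. Its differential is multiplication by $p$, hence zero, so $\varphi$ is trivial on $\Lambda_{(1)}$. By Lemma \ref{L:full},
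$$\varphi=\pi\circ\Fr\quad\text{for a unique homomorphism}\quad\pi\colon\Lambda_{(1)}^{(p)}\to S_{(2)}.$$
We regard the differential of $\pi$ as a $p$-semilinear map $\lambda\colon\Lie\Lambda\to\mf s$. Let $j\colon\mf e\to\Lie\Gamma$ be the natural map. We make three observations.

First, $\varphi$ is invariant under conjugation by $\Gamma$, because its values are central. As the Frobenius maps of $\Gamma$ and $\Lambda$ are faithfully flat, $\pi$ is invariant under $\Gamma_{(1)}^{(p)}$. Hence $\lambda$ kills $[\Lie\Gamma,\Lie\Lambda]$, which contains $j(\kappa h+\iota g)$.

Second, $\partial h=\sigma(\kappa h+\iota g)$ lies in $\mf w$. So the one-parameter subgroup of $h$ gives a homomorphism $(\Ga)_{(2)}\to\Lambda$ with derivative $j\kappa h$. Its source is killed by $p$ and has faithfully flat Frobenius onto its first Frobenius kernel. Hence $\lambda(j\kappa h)=0$.

Third, on $S_{(2)}$ the map $\varphi$ is multiplication by $p$. So $\pi$ restricts to the Verschiebung, and $\lambda(j\iota g)=\chi(g)^{[p]}$.

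We conclude that $\chi(g)^{[p]}=0$ at almost all primes. By Theorem \ref{T:Bost}, the line spanned by $(1,\chi(g))$ is the Lie algebra of a subgroup of $\Ga\times S$. This subgroup is a finite cover of $\Ga$, hence isomorphic to $\Ga$, so its image in $S$ is trivial.
\end{proof}

\section{Integrating butterflies}\label{S:two}

We will assemble the group $E$ from pieces by means of the following lemma.

\begin{lem}\label{L:glue}
Let $\mf n$ be an ideal and $\mf m$ a subalgebra of $\mf e$. Let $N$ and $M$ be algebraic groups with these Lie algebras, and suppose that $M$ acts on $N$ so as to induce the bracket. Assume that
$$\Delta=\{(x,x)\mid x\in\mf n\cap\mf m\}$$
is algebraic in $N\times M$. Then $\mf n+\mf m$ is the Lie algebra of a quotient $NM$ of $N\rtimes M$ by a connected normal subgroup. If a homomorphism $\mf n+\mf m\to\Lie R$ is algebraic on $N$ and on $M$, it is algebraic on $NM$. If it integrates to homomorphisms on $N$ and on $M$, it integrates on $NM$.
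\end{lem}

\begin{proof}
Let $K\subseteq N\times M$ be the subgroup with Lie algebra $\Delta$. An element $(n,m)\in K$ acts on $N$ through $m$, and also through conjugation by $n$. The two actions have the same differential, so they agree. It follows that $(n,m)\mapsto(n^{-1},m)$ is a homomorphism $K\to N\rtimes M$. The Lie algebra of its image is the kernel of $\mf n\rtimes\mf m\to\mf e$. So the image is normal, and we divide by it. The remaining claims follow from ($\bigstar$1) and from connectedness.
\end{proof}

\begin{thm}\label{T:two}
A butterfly $B\colon\Lie\bbH\to\Lie\bbG$ is algebraic if and only if it lifts to height two at almost all primes. If the identity component of $\ker(\partial\colon G_1\to G_0)$ is unipotent, height one suffices.
\end{thm}

\begin{proof}
One direction is Proposition \ref{P:easy}. We prove the other in four steps. Height two is used only in Step 3.

\medskip\noindent{\em Step 1: the groups $P$ and $N$.}
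At almost all primes, the homomorphisms
$$\kappa+\iota\colon\mf h_1\oplus\mf g_1\to\mf e,\qquad \tau=(\sigma,\rho,\ad)\colon\mf e\to\mf h_0\oplus\mf g_0\oplus\mf{gl}(\mf e)$$
are restricted. By Theorem \ref{T:Bost}, the image of $\tau$, the kernel of $\kappa+\iota$ and the composite $\tau\circ(\kappa+\iota)$ are algebraic. So $\tau(\mf e)$ is the Lie algebra of a group $P\subseteq H_0\times G_0\times\mathrm{GL}(\mf e)$. The ideal $\mf n=\kappa\mf h_1+\iota\mf g_1$ is the Lie algebra of a quotient $N$ of $H_1\times G_1$ by a connected subgroup, and $\tau$ is algebraic on $N$. The map $(\sigma,\rho)$ integrates on $N$.

The group $P$ acts by automorphisms on $\mf e$ and, through $H_0\times G_0$, on $N$. Both actions induce the bracket. The kernel $\mf z$ of $\tau$ is central in $\mf e$ and is contained in $\iota(\ker\partial)\subseteq\mf n$.

\medskip\noindent{\em Step 2: the affine part.}
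Write $P=A\cdot(U\rtimes L)$ as in ($\bigstar$2). Since $A$ acts trivially on $\mf e$, the subspace $\mf c=\tau^{-1}\mf a$ is central. An $L$-stable complement to $\mf z$ in $\tau^{-1}\mf l$ is an ideal of $\tau^{-1}\mf l$; we choose one and identify it with $\mf l$. The Lie algebra $\tilde{\mf u}=\tau^{-1}\mf u$ is nilpotent. Let $\tilde U$ be the corresponding unipotent group, and set $M_0=\tilde U\rtimes L$. Then $\tau$ integrates to $M_0\to P$, we have $\mf e=\mf m_0+\mf c$, and
$$\mf d:=[\mf e,\mf e]=[\mf m_0,\mf m_0]=[\mf l,\mf l]\oplus[\mf e,\tilde{\mf u}].$$

The subalgebra $\mf n\cap\mf m_0$ is the preimage of $\tau(\mf n)$ in $\mf m_0$, so it is algebraic in $M_0$. The group $M_0/[M_0,M_0]$ is the product of a vector group and a torus. It thus has a subgroup whose Lie algebra is complementary to the image of $\mf n\cap\mf m_0$. Let $M\subseteq M_0$ be its preimage. Then
$$\mf n+\mf m=\mf n+\mf m_0,\qquad\mf n\cap\mf m=\mf n\cap\mf d,$$
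and $M$ acts on $N$ through $P$.

\medskip\noindent{\em Step 3: gluing $N$ and $M$.}
We check that the subalgebra $\Delta$ of Lemma \ref{L:glue} is algebraic. The ideal $\mf n\cap\mf d$ of $\mf d$ is the sum of a semisimple subalgebra and its radical, and the radical lies in $[\mf e,\tilde{\mf u}]$. By ($\bigstar$1), it suffices to show that every $x\in\mf n\cap[\mf e,\tilde{\mf u}]$ is unipotent both in $M$ and in $N$. For $M$ this is clear, since $x\in\tilde{\mf u}$.

The element $\tau x\in\mf u$ is unipotent. By ($\bigstar$3), there is a unipotent $(h,g)\in\mf h_1\oplus\mf g_1$ with the same image in $\mf p$. Therefore
$$x=\kappa h+\iota(g+z),\qquad z\in\ker\partial.$$
The element $z$ is central in $\mf g_1$. So we are done if $z$ is unipotent, which is automatic under the extra hypothesis of the theorem. In general, $P\to H_0$ is surjective, so $\sigma(\tilde{\mf u})\subseteq\mf w$, and Proposition \ref{P:key} gives $\chi(g+z)=0$. By Lemma \ref{L:chi} we have $\chi(g)=0$, hence $\chi(z)=0$, and $z$ is unipotent.

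Lemma \ref{L:glue} now gives a group $E'=NM$ with Lie algebra $\mf e'=\mf n+\mf m_0$. On $E'$ the map $\tau$ is algebraic and $(\sigma,\rho)$ integrates.

\medskip\noindent{\em Step 4: the central part.}
We have $\mf e=\mf e'+\mf c$. Set $\mf c'=\mf c\cap\mf e'$; it contains $\mf z$. By ($\bigstar$1), the graph of $\tau$ over $\mf c'$ is the Lie algebra of a commutative subgroup $C'\subseteq E'\times A$. The second projection makes $C'$ an extension of a subgroup $A'\subseteq A$ by a possibly disconnected group $Z$ with Lie algebra $\mf z$. By ($\bigstar$4), $C'$ is the restriction of a commutative extension $C$ of $A$ by $Z$. The group $C$ is connected because $C'$ and $A/A'$ are.

Both $\Lie C$ and $\mf c$ are extensions of the vector space $\mf a$ by $\mf z$ which restrict to $\mf c'$ over $\mf a'$. We can therefore identify them compatibly with $\mf c'$ and with the projections to $\mf a$. Apply Lemma \ref{L:glue} to $E'$ and $C$, with the trivial action; here $\Delta$ is the Lie algebra of the image of $C'$. We obtain a group $E$ with Lie algebra $\mf e$.

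The maps $\kappa$ and $\iota$ integrate to $H_1\times G_1\to N\to E$. The map $(\sigma,\rho)$ integrates on $E'$ and on $C$, hence on $E$.
\end{proof}

\section{Linear $n$-groups}\label{S:linear}

We now turn to Problem (2). By a {\em space} over a field we mean a simplicial affine scheme, with no finiteness assumption. Subspaces are closed in each degree. Let $BG$ be the nerve of an affine group $G$, and let $V$ be a finite dimensional $G$-module. For a space $T$ over $BG$ we write $C^*(T,V)$ for the normalized complex of $\mathcal O(T_\bullet)\otimes V$, with its differential twisted by the action of $G$. For a subspace $S$, the relative complex $C^*(T,S,V)$ is the kernel of the restriction map.

A cocycle $c\in C^{m+1}(Y,V)$ defines a space $Y[c]$ over $Y$. Its $q$-simplices are the pairs $(y,b)$ with $y\in Y_q$, $b\in C^m(\Delta^q,V)$ and $\delta b=y^*c$. The values of $b$ on the faces through the vertex $0$ can be chosen freely and determine the others, so $Y[c]_q$ is the product of $Y_q$ and an affine space. To lift $\varphi\colon T\to Y$ to $Y[c]$ is to give $b\in C^m(T,V)$ with $\delta b=\varphi^*c$.

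\begin{defn}
A {\bf linear $n$-group} is a tower $Y=Y^n\to\cdots\to Y^1=BG$, where $G$ is an affine algebraic group and $Y^m=Y^{m-1}[c_m]$ for a cocycle $c_m\in C^{m+1}(Y^{m-1},V_m)$.
\end{defn}

Thus $Y$ is the nerve of an $n$-group with $\pi_0=G$ and $\pi_{m-1}=V_m$, presented by its Postnikov tower. We fix $Y$, a second linear $n$-group $X$ with $\pi_0=H$, and a homomorphism $f\colon H\to G$. From now on, all maps to $Y$ and all homotopies are over $BG$, and $X$ lies over $BG$ by means of $f$.

Let $\mf m$ be the ideal of the base point of $X$. In each degree, let $X^{\leq d}$ be defined by $\mf m^{d+1}$, and let $\hat X$ be the spectrum of the $\mf m$-adic completion. Over $\F$, let $X_{(r)}$ be defined by the $p^r$-th powers of the elements of $\mf m$.

\begin{defn}
A {\bf morphism of Lie $n$-algebras} over $f$ is a map $F\colon\hat X\to Y$. It {\bf integrates} if it is homotopic to the restriction of a map $X\to Y$. It {\bf lifts to height $r$} at a prime with $p>n+1$ if the reduction of $F|X^{\leq n+1}$ extends to $X_{(r)}$.
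\end{defn}

In characteristic zero, such formal maps describe $L_\infty$-morphisms up to homotopy \cite{Pridham}; see also \cite{Rogers}. Our proofs do not use this translation. Note that $F|X^{\leq n+1}$ involves finitely many coefficients, so it has a reduction at almost all primes.

The next lemma is ordinary obstruction theory, and is valid over any field.

\begin{lem}\label{L:obs}
Let $S\subseteq T$ be spaces over $BG$, and let $m$ range over $2,\dots,n$.
\begin{itemize}
\item[i)] If $H^{m+1}(T,S,V_m)=0$, every map $S\to Y$ extends to $T$.
\item[ii)] If $H^m(T,S,V_m)=0$, two maps $T\to Y$ which are homotopic on $S$ are homotopic.
\item[iii)] A map $S\to Y$ which is homotopic to one that extends to $T$ extends to $T$.
\item[iv)] If a map $S'\to T$ over $BG$ induces isomorphisms on $H^*(-,V_m)$, every map $S'\to Y$ is homotopic to one that factors through $T$.
\end{itemize}
\end{lem}

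\begin{proof}
For (i), suppose that the map to $Y^{m-1}$ has been extended to $\varphi$ on $T$. Extend arbitrarily to $T$ the cochain $b$ which gives the lift on $S$. Then $\varphi^*c_m-\delta b$ is a relative cocycle. It is the coboundary of a relative cochain, which we add to $b$.

For (ii) and (iii), apply (i) to $T\times\Delta^1$, relative to the union of $S\times\Delta^1$ with both ends, respectively one end. For (iv), apply (i) to the inclusion of $S'$ in the mapping cylinder. The latter is a space, since in each degree it is a finite disjoint union of affine schemes.
\end{proof}

For the rest of this section the characteristic is zero. Write $H=U\rtimes L$. If $L$ acts on a space $N$, let $N\hq L=(EL\times N)/L$ be the Borel construction, with $q$-simplices $L^q\times N_q$. For instance, $BH=BU\hq L$. Given an equivariant map $N\to BU$ and an $H$-module $V$, the Eilenberg--Zilber theorem shows that $H^*(N\hq L,V)$ is computed by the double complex
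\begin{equation}\label{Eq:double}
C^*\big(BL,\,C^*(N,V)\big).
\end{equation}
As $L$ is reductive, it is also computed by the invariant cochains $C^*(N,V)^L$.

\begin{lem}\label{L:levi}
There is a linear $n$-group $N$ with $\pi_0=U$, and an action of $L$ on $N$, such that $X\cong N\hq L$ over $BH$.
\end{lem}

\begin{proof}
Suppose that $X^{m-1}=N^{m-1}\hq L$. The cocycle defining $X^m$ is cohomologous to an invariant cocycle $c$ on $N^{m-1}$. Cohomologous cocycles define isomorphic spaces, so we can take $N^m=N^{m-1}[c]$.
\end{proof}

We set $X[d]=N^{\leq d}\hq L$, so that $X^{\leq d}\subseteq X[d]\subseteq X$.

\begin{lem}\label{L:jets}
For every $H$-module $V$ and every $i\leq d$,
$$H^i(\hat X,X^{\leq d},V)=0\qquad\text{and}\qquad H^i(X,X[d],V)=0.$$
\end{lem}

\begin{proof}
Let $Q$ be a cosimplicial vector space with $Q^0=0$. Then $\Sym^jQ$ has no cohomology in degrees less than $j$, because it is a direct summand of $Q^{\otimes j}$. The complex $C^*(\hat X,X^{\leq d},V)$ is complete for the $\mf m$-adic filtration, and its graded pieces are $\Sym^j(\mf m/\mf m^2)\otimes V$ with $j>d$. This proves the first claim.

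For the second, by \eqref{Eq:double} it suffices to show that $H^i(N,N^{\leq d},V)=0$ for $i\leq d$. Every $U$-module has a filtration with trivial quotients, so we may assume that $V$ is trivial. For the same reason, and using a central series of $U$, the space $N$ is obtained from the point by finitely many steps $N'\mapsto N'[c]$ with trivial coefficients. At each step, give the new coordinates a positive weight greater than the weighted degree of $c$. A simplicial operator takes a new coordinate to a linear combination of new coordinates and values of $c$. So the weighted degree defines an exhaustive increasing filtration of the cosimplicial ring $\mathcal O(N)$, whose associated graded is of the form $\Sym Q$ with $Q^0=0$. The ideal of $N^{\leq d}$ is spanned by the monomials of ordinary degree greater than $d$. Its associated graded is therefore $\bigoplus_{j>d}\Sym^jQ$, and the claim follows.
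\end{proof}

\section{Cohomology of the second Frobenius kernel}\label{S:coh}

Let $L$ be a reductive group over $k$. We use the following theorem of Friedlander--Parshall and Andersen--Jantzen; see also \cite[II.12]{Jantzen}.

\begin{thm}[\cite{FP,AJ}]\label{T:FP}
If $p$ exceeds the Coxeter number, the odd cohomology of $L_{(1)}$ with coefficients in $\F$ vanishes. The even cohomology is, as a graded ring with $L$-action, the Frobenius twist of the coordinate ring of the nilpotent cone of $\mf l$, with $\mf l^*$ in degree $2$.
\end{thm}

\begin{prop}\label{P:second}
Fix an $L$-module $W$ of finite dimension over $k$, and an integer $i$. At almost all primes, inflation gives an isomorphism
$$H^i(L_{(2)}/L_{(1)},\F)\otimes W^L\longrightarrow H^i(L_{(2)},W),$$
where $W^L$ stands for the reduction of the invariants taken over $k$.
\end{prop}

\begin{proof}
Suppose first that $W^L=0$. A suitable linear combination $z$ of the Casimir element of $[\mf l,\mf l]$ and a central element of $\mf l$ acts invertibly on $W$. At almost all primes, $z$ is central in the restricted enveloping algebra and acts invertibly on every quotient $\bar W$ of the reduction of $W$. It acts by zero on $\F$. Hence
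\begin{equation}\label{Eq:casimir}
H^*(L_{(1)},\bar W)=0.
\end{equation}
By the Hochschild--Serre spectral sequence, $H^*(L_{(2)},W)=0$.

It remains to treat $W=k$. In the spectral sequence
$$H^a\big(L_{(2)}/L_{(1)},H^b(L_{(1)},\F)\big)\Longrightarrow H^{a+b}(L_{(2)},\F),$$
the odd rows vanish by Theorem \ref{T:FP}. Let $0<2j\leq i$. Invariant polynomials of degree $j$ vanish on the nilpotent cone. So $H^{2j}(L_{(1)},\F)$ is the Frobenius twist of a quotient of the reduction of $\Sym^j\mf l^*/(\Sym^j\mf l^*)^L$. Frobenius identifies $L_{(2)}/L_{(1)}$ with the twist of $L_{(1)}$, so the row $b=2j$ vanishes by \eqref{Eq:casimir}.
\end{proof}

\section{Integrating morphisms of Lie $n$-algebras}\label{S:n}

\begin{thm}\label{T:n}
For a morphism of Lie $n$-algebras $F\colon\hat X\to Y$ over $f$, the following are equivalent:
\begin{itemize}
\item[i)] $F$ integrates;
\item[ii)] at almost all primes, $F$ lifts to every height;
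\item[iii)] at infinitely many primes, $F$ lifts to height two.
\end{itemize}
\end{thm}

\begin{proof}
Set $d=n+1$. Assume (i). The map $X\to Y$ and the restriction of the homotopy to $X^{\leq d}$ can be reduced at almost all primes. By Lemma \ref{L:obs}(iii), the reduction of $F|X^{\leq d}$ then extends to $X$. This gives (ii), which implies (iii).

Assume (iii). Choose a sequence of such primes with $p\to\infty$ and a nonprincipal ultrafilter on it. The ultraproduct $K$ of the residue fields contains $k$. For a sequence of spaces $T$ over these fields, let ${}^*T$ be the space over $K$ whose ring of functions is, in each degree, the ultraproduct of the rings $\mathcal O(T)$. Its cohomology is the ultraproduct of the cohomologies. Since $Y$ is of finite type in each degree, a sequence of maps $T\to Y$ gives a map ${}^*T\to Y_K$, and similarly with $X[d]$ in place of $Y$. Also, ${}^*(X^{\leq d})=X^{\leq d}_K$.

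Write $X=N\hq L$ as in Lemma \ref{L:levi}. Over $\F$, set
$$T=N^{\leq d}\hq L_{(2)},\qquad Z=B(L_{(2)}/L_{(1)}).$$
Then $X^{\leq d}\subseteq T\subseteq X_{(2)}$ for $p$ large. So the hypothesis provides a map $\varphi\colon{}^*T\to Y_K$ extending $F|X^{\leq d}_K$. The projections $T\to Z$ and the inclusions $T\subseteq X[d]$ give a map
$$q\colon{}^*T\longrightarrow{}^*Z\times X[d]_K.$$
The target lies over $BG$ through its second factor, and $q$ is a map over $BG$.

We claim that $q$ induces isomorphisms on $H^*(-,V_m)$. Compute both sides by double complexes as in \eqref{Eq:double}, and fix the second degree $b$. Then $W=C^b(N^{\leq d},V_m)$ is a finite dimensional $L$-module, and $q$ induces the map
$$H^*({}^*Z\times BL_K,W)=H^*({}^*Z,K)\otimes W^L\longrightarrow H^*({}^*BL_{(2)},W).$$
This is an isomorphism in each degree by Proposition \ref{P:second}. The claim follows.

By Lemma \ref{L:obs}(iv), $\varphi$ is homotopic to $\psi\circ q$ for some map $\psi\colon{}^*Z\times X[d]_K\to Y_K$. For $p>d$, the image of $X^{\leq d}$ in $BL$ lies in $BL_{(1)}$, so its image in $Z$ is the base point. Hence $F|X^{\leq d}_K$ is homotopic to the restriction of
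$$\psi(*,-)\colon X[d]_K\longrightarrow Y_K.$$
By Lemmas \ref{L:jets} and \ref{L:obs}(i), this map extends to $g\colon X_K\to Y_K$.

The map $g$ and the homotopy on $X^{\leq d}_K$ are given by finitely many cochains. So they are defined over a finitely generated $k$-subalgebra of $K$. Specializing at a $k$-point of this algebra, we get a map $X\to Y$ over $k$ which is homotopic to $F$ on $X^{\leq d}$. By Lemmas \ref{L:jets} and \ref{L:obs}(ii), it is homotopic to $F$ on $\hat X$.
\end{proof}

In particular, denominators are the only obstruction to integration.

\begin{cor}
If the power series defining $F$ are integral at infinitely many primes, with respect to fixed models of $X$ and $Y$, then $F$ integrates.
\end{cor}

\begin{ex}\label{E:string}
Height one is not enough in Theorem \ref{T:n}. Let $L=\mathrm{SL}_2$, $X=BL$ and $G=1$. Let $V$ be the vector space $\mf l$, with the Killing form $\langle\,,\rangle$. Let $Y$ be the linear 3-group for which a map $T\to Y$ is a pair of cochains
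$$a\in C^2(T,V),\quad b\in C^3(T,k),\qquad\delta a=0,\quad\delta b=\langle a\cup a\rangle.$$
Recall that $H^*(\hat X,k)=H^*(\mf l,k)$. Take $F=(0,\gamma)$, where $\gamma$ represents the Cartan class in $H^3(\mf l,k)$.

Since $H^1(\mf l,k)=H^2(\mf l,k)=0$, for any map $(a,b)\colon\hat X\to Y$ we can write $a=\delta u$, and the class of $b-\langle u\cup a\rangle$ in $H^3(\mf l,k)$ is a homotopy invariant. It vanishes for maps defined on $X$, because $H^{>0}(X,k)=0$. So $F$ does not integrate.

Now let $p$ be large, and filter $C^*(BL_{(1)},\F)$ by the order of vanishing at the base point. The resulting spectral sequence has
$$E_2=H^*(\mf l,\F)\otimes\Sym(\mf l^*),$$
where $H^i$ has degree $i$ and order $i$, and the generators of the symmetric algebra are permanent cycles of degree $2$ and order $p$ \cite[I.9]{Jantzen}. These generators give a $V$-valued cocycle $a$ of order $p$. The Killing form vanishes on the nilpotent cone, so $\langle a\cup a\rangle$ is exact by Theorem \ref{T:FP}. Its leading term is nonzero in $E_2$, and must therefore be hit by a differential. The only term of $E_2$ in degree $3$ is $H^3(\mf l,\F)$, and there is nothing in degree $4$ beyond order $2p$. Hence $\langle a\cup a\rangle=\delta b$, where $b$ has order $3$ and its leading term is a nonzero multiple of the Cartan class. Replace $(a,b)$ by $(ta,t^2b)$ for a suitable $t\in\F$, and change $b$ by a coboundary. Then $(a,b)$ restricts to $(0,\gamma)$ on $X^{\leq4}$. So $F$ lifts to height one at almost all primes.
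\end{ex}

\section{Appendix: the hypotheses for $n\geq3$}

The two comments below are not used elsewhere, and we only indicate the arguments.

In Theorem \ref{T:n} the lifts are required to cover $f$, and not merely to agree with it to finite order. This matters. In Example \ref{E:string}, replace $G=1$ by $G=\mathrm{SL}_2$ with its adjoint action on $V$, keeping $f$ trivial. The cocycle $a$ extends to $BL$ if we twist its coefficients by Frobenius, and then $b$ extends as well. So modulo almost every prime, the jet of $F$ extends to all of $X$, but over the Frobenius homomorphism $L\to G$. No such precaution is needed in Theorem \ref{T:two}.

Extending Theorem \ref{T:two} to non-affine 3-groups would have arithmetic consequences of a different order. Let $A$ be an elliptic curve over $k$, and consider the 3-group over $A$ whose Postnikov invariant generates $H^4(BA,\mathcal O)=\Sym^2H^1(A,\mathcal O)$. Its Lie 3-algebra splits, but the 3-group does not split after any isogeny. At an ordinary prime, the Frobenius kernels of $A$ are the groups $\mu_{p^r}$, which have no higher coherent cohomology, so the splitting lifts to every height. The criterion would thus force every elliptic curve over a number field to have infinitely many supersingular primes. Elkies \cite{Elkies} proved this for number fields with a real place. Our methods say nothing about it.

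\end{document}
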